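# Proof of the polaron-molecule transition in Fermi polarons near a narrow resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order polaron-molecule transition of an impurity in a Fermi sea has so far been inferred from truncated wave functions, mean-field theory and numerical simulation. We prove that it occurs in the two-channel model of a sufficiently narrow Feshbach resonance. The proof holds in two and three dimensions, for every finite mass ratio, for an infinite Fermi sea with arbitrarily many particle-hole excitations, and in the zero-range limit. At a critical detuning the exact ground state energy has a kink, and the quasi-particle residue drops from nearly one to exactly zero. When a small gap is opened at the Fermi surface, the minimum of the dispersion moves from $Q=0$ to $|Q|=k_F$ at this detuning. Without the gap, the bottom of the spectrum is independent of $Q$. Broad resonances are not covered.

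## I. Introduction

A mobile impurity in an ideal Fermi gas can form two different quasi-particles. At weak attraction it becomes a polaron [1], and at strong attraction it captures one fermion and becomes a molecule. Diagrammatic Monte Carlo [2] and variational calculations [3] find that the two energies cross in three dimensions (3D) and two dimensions (2D). Edwards has argued instead for a crossover [4]. At finite temperature and impurity density, the observed change is smooth [5].

Building on Ref. [6], Peng, Liu, Zhang and Cui [7] described both states with a single ansatz containing up to two particle-hole (p-h) pairs. They found a first-order transition between total momenta $Q=0$ and $|Q|=k_F$. The transition has since been obtained from a mean-field mass-gap theory [8]. Matrix product state simulations on a finite momentum grid, with no global limit on the number of excitations, also resolve a kink in 2D [9]. For narrow resonances, the crossing was studied with variational and ladder approximations in Refs. [10,11].

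These results do not prove that the exact energy is singular. Pairs of vanishing energy can carry any momentum, so momentum conservation does not keep the two branches apart. For a static impurity, the same pairs destroy the quasi-particle altogether [12]. A nonzero residue for a mobile impurity in $d\ge2$ is supported by perturbative and saddle-point arguments [13]. The mathematical work known to us constructs the Hamiltonian and estimates its energy [14], or treats the integrable 1D case [15].

In this work we prove the existence of the transition and determine its nature, with no truncation of the Hilbert space. We use the two-channel model [10], whose broad-resonance limit is the contact model of Ref. [7], and we work directly with an infinite Fermi sea. For a sufficiently narrow resonance we show the following.

- A normalizable ground state always exists. The number of fermions it adds to the Fermi sea jumps from 0 to 1 at a single detuning, where the energy has a kink and the residue drops to zero (Theorem 1).
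- The competition between $Q=0$ and $|Q|=k_F$ holds to all orders in p-h excitations, once a small gap at the Fermi surface is used to resolve it (Theorem 2).

Infrared regularization, pull-through formulas and induction over energy scales are borrowed from work on massless bosons by Fröhlich and Pizzo [16]. The main new step is Lemma 3, which turns impurity recoil into an infrared bound at a Fermi surface.

Section II sets up the model and proves the estimates. Section III establishes the transition, and Sec. IV treats the ground state momentum. Section V is a summary.

## II. Methods

We set $\hbar=k_F=2m=1$ and take $d\in\{2,3\}$. The impurity is either an atom of mass $M$ or part of a closed-channel molecule of mass $M+m$. Its position and momentum are $x$ and $p$. The operator $\tau^+$ turns the atom into the molecule, $\tau^-=(\tau^+)^\dagger$, and $n_b=\tau^+\tau^-$. Put

$$\eta_0=\frac mM,\qquad \eta_1=\frac m{M+m},\qquad \rho=1+\eta_0,\qquad \eta=\eta_0(1-n_b)+\eta_1n_b .$$

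The fermion operator $a_k^\dagger$ creates an excitation of momentum $k$ and energy $\xi_k=|k^2-1|$. This is a particle for $|k|>1$ and a hole for $|k|<1$. We include a factor $(-1)^{n_b}$ in $a_k$, so that $a_k$ anticommutes with $\tau^\pm$. Let $\tau_k=\tau^-$ for particles and $\tau_k=\tau^+$ for holes. Measured from the Fermi sea, at chemical potential $E_F$, the Hamiltonian is

$$H_\sigma=\eta p^2+(\delta+g^2c_\kappa)n_b+H_f+g\int_{|k|<\kappa}\big(a_k^\dagger e^{-ikx}\tau_k+\text{h.c.}\big)\,dk, \tag{1}$$

$$H_f=\int\omega_k\,a_k^\dagger a_k\,dk,\qquad \omega_k=\max(\xi_k,\sigma),\qquad c_\kappa=\int_{1<|k|<\kappa}\frac{dk}{\rho k^2}.$$

Here $\delta$ is the renormalized detuning, $\kappa\ge2$ is an ultraviolet cutoff, and small $g$ means a narrow resonance. The gap $\sigma\in[0,\sigma_0]$, with $\sigma_0=1/20$, is auxiliary. The physical model has $\sigma=0$, and we then drop the subscript. Throughout, $|\delta|\le1$. Constants $C,c>0$ depend only on $d$ and $M/m$ unless stated otherwise.

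Let $N$ count all excitations. Let $N_\lambda$ count those in the shell $S_\lambda=\{k:\xi_k<\lambda\}$, whose volume is at most $C\lambda$. The total momentum $P$ is conserved, and so is the number of added fermions,

$$n=n_b+\#\text{particles}-\#\text{holes}.$$

The Lee-Low-Pines transformation [17] gives the fiber operators $H_\sigma(P)$. It replaces $e^{-ikx}$ by 1 and $p$ by $P-P_f$, where $P_f$ is the momentum of the excitations. Their resolvents are norm continuous in $P$, so bounds on the full operator hold in every fiber.

Let $e_\sigma(n,P)$ be the bottom of the spectrum in the sector $(n,P)$, and define

$$E_\sigma=\inf_{n,P}e_\sigma(n,P),\qquad K_\sigma=H_\sigma-E_\sigma\ge0 .$$

For $n=0,1$, the $N=0$ subspace of a sector is spanned by the bare atom $\Omega_0$ or the bare molecule $\Omega_1$. For other $n$ it is trivial.

We will use two elementary inequalities:

$$0\le H_\Lambda-H_\sigma\le\Lambda N_\Lambda\qquad(\sigma\le\Lambda), \tag{2}$$

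$$K_\sigma(P)\le2K_\sigma(P')+2\eta_0|P-P'|^2 . \tag{3}$$

The second follows from $K_\sigma(P)+K_\sigma(2P'-P)=2K_\sigma(P')+2\eta|P-P'|^2$.

### A. The zero-range limit

For finite $\kappa$ the interaction is bounded, because $\|a(f)\|=\|f\|_2$ for fermions. We remove the cutoff with a Schur complement, a standard device for point interactions [14,18].

**Lemma 1.** *For small complex $g$, the resolvent $(H_\sigma(P)+3)^{-1}$ is analytic in $g$ and differs in norm from its value at $g=0$ by at most $C|g|$. As $\kappa\to\infty$ it converges in norm, uniformly in $P,\sigma,\delta,g$. For real $g$ the limit defines a self-adjoint Hamiltonian at $\kappa=\infty$.*

*Proof.* The coupling to modes $|k|<2$, together with their share of $g^2c_\kappa$, has norm at most $C|g|$ and can be added at the end. Let $c'$ be the rest of $c_\kappa$, and let $a=\int_{2<|k|<\kappa}a_k\,dk$. Let $h_0,h_1$ be the atom and molecule blocks of $H_\sigma(P)+3$ at $g=0$. The remaining resolvent is

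$$\begin{pmatrix}h_0^{-1}&0\\0&0\end{pmatrix}+\begin{pmatrix}-gG^\dagger\\1\end{pmatrix}(h_1+g^2\Sigma)^{-1}\begin{pmatrix}-gG&1\end{pmatrix}, \tag{4}$$

where $G=ah_0^{-1}$ and $\Sigma=c'-ah_0^{-1}a^\dagger$. Since $a_ke^{-tH_f}=e^{-t(H_f+\omega_k)}a_k$,

$$\|G\|\le\|a(H_f+3)^{-1}\|\le\int_0^\infty e^{-3t}\,\|e^{-t\omega}1_{|k|>2}\|_2\,dt\le C\int_0^\infty e^{-3t}t^{-d/4}dt<\infty .$$

Put $y=P-P_f$ and $T=1+y^2+H_f\le Ch_1$. Normal ordering splits $\Sigma$ into two terms.

The first is $\int_{2<|k|<\kappa}[(\rho k^2)^{-1}-\Delta_k^{-1}]\,dk$, with $\Delta_k=\eta_0(y-k)^2+k^2+H_f+2$. Considering $k^2\le T$ and $k^2>T$ separately gives

$$\Big|\frac1{\Delta_k}-\frac1{\rho k^2}-\frac{2\eta_0\,y\cdot k}{\rho^2k^4}\Big|\le\frac{CT}{k^4}.$$

The odd term integrates to zero, so this part of $\Sigma$ is bounded by $CT$.

The second is the exchange term. Its matrix elements are at most

$$\iint_{|k|,|k'|>2}\frac{\|a_k\phi\|\,\|a_{k'}\phi'\|}{k^2+k'^2}\le C\Big(\iint_{|k|,|k'|>2}\frac{1}{k^2k'^2(k^2+k'^2)^2}\Big)^{1/2}\|H_f^{1/2}\phi\|\,\|H_f^{1/2}\phi'\|.$$

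All these integrals converge for $d\le3$. Hence $G$ and $h_1^{-1/2}\Sigma h_1^{-1/2}$ are uniformly bounded and converge in norm as $\kappa\to\infty$. The claims follow from (4), whose limit is positive and injective for real $g$. ∎

We keep $\kappa$ finite until the end of this section. All constants are independent of it.

### B. Separation of the soft modes

A *source* is a function $J(x)$ whose values are operators on an arbitrary auxiliary Hilbert space, with $\|J(x)\|\le1$, and whose Fourier transform vanishes for $|k|<1/2$.

For suitable constants $w\le1/4$ and $X\ge\sigma_0^{-1/2}$, we will prove three properties at every scale $\lambda\in(0,\sigma_0]$.

- **(P1)** In each sector, the spectrum of $K_\lambda$ below $\lambda/2$ consists of at most one simple eigenvalue.
- **(P2)** $K_\lambda(P)\ge\min(\eta_1P^2/2,\,w\lambda)$. In sectors with $n\notin\{0,1\}$, $K_\lambda\ge w\lambda$.
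- **(P3)** For all $\sigma\le\lambda$ and all sources $J$,
$$\|(K_\sigma+\lambda)^{-1/2}\tau^\pm J\,(K_\sigma+\lambda)^{-1/2}\|\le X\lambda^{-1/2}.$$

Property (P3) is trivial for $\lambda\ge X^{-2}$, and in particular for $\lambda>\sigma_0$. We call $n$ *low at scale $\lambda$* if $e_\lambda(n,0)-E_\lambda\le\lambda/4$.

Factor the Fock space into the *soft* modes in $S_\Lambda$ and the remaining hard modes. The impurity and the hard modes form the *core*. Let $K^\sharp_\Lambda\ge0$ be the compression of $K_\Lambda$ to $N_\Lambda=0$. This is an operator on the core, and we extend it by the identity on the soft modes.

**Lemma 2.** *Assume (P3) at scale $\Lambda\le\sigma_0$. There is $\varepsilon=CgX$ such that, if $\varepsilon\le1/2$, then for $0\le\sigma\le\Lambda$*

$$K_\sigma\ \ge\ H_\sigma-E_\Lambda\ \ge\ \tfrac12K^\sharp_\Lambda+\sigma N_\Lambda-\varepsilon\Lambda . \tag{5}$$

*In particular, $0\le E_\Lambda-E_\sigma\le\varepsilon\Lambda$.*

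*Proof.* Write $H_\sigma-E_\Lambda=K_\Lambda^\sharp+H_{\rm soft}+V_{\rm soft}$, where $H_{\rm soft}\ge\sigma N_\Lambda$. The coupling has the form $V_{\rm soft}=g(\tau^+\Gamma\psi(x)+\text{h.c.})$. Here $\Gamma=(-1)^{n_b+N-N_\Lambda}$ commutes with $K^\sharp_\Lambda$.

The field $\psi(x)$ acts on the soft Fock space, has Fourier support in $S_\Lambda$, and has norm at most $C\sqrt\Lambda$. It is therefore a multiple of a source. Apply (P3) to $K_\Lambda$, restricted to $N_\Lambda=0$, with a second copy of the soft Fock space as the auxiliary space. This gives $\pm V_{\rm soft}\le\varepsilon(K^\sharp_\Lambda+\Lambda)$. Finally, $E_\sigma\le E_\Lambda$ by (2). ∎

### C. Infrared bound from recoil

A low-energy state with large momentum must contain a soft excitation. Removing that excitation leaves a large momentum again, except for a small set of directions. The next lemma makes this quantitative.

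**Lemma 3.** *Let $\sigma>0$. Assume (P3) at all scales $\ge\sigma$ and (P2) at all scales in $[2\sigma,\sigma_0]$. Let $u$ be a normalized eigenvector of $K_\sigma(P_0)$ with eigenvalue $\nu\le\sigma/2$, where $|P_0|\le1/4$. If $g$ is small enough, depending on $w$ and $X$, then*

$$\|(K_\sigma(P_0-k)+\sigma)^{-1/2}\tau^\pm u\|\le X_1\qquad(|k|\ge1/2), \tag{6}$$

$$\langle u,Nu\rangle\le X_1^2g^2,\qquad \langle u,N_\lambda u\rangle\le X_1^2g^2\lambda^{1/4}\quad(\lambda\le\sigma_0). \tag{7}$$

*The constant $X_1$ depends on $w$, but not on $X$ or $\sigma$.*

*Proof.* Constants in this proof may depend on $w$. Write $D_\lambda=K_\sigma+\lambda$ and $R_\lambda=D_\lambda^{-1}$, each taken in the fiber of the vector it acts on. For $|k|\ge1/2$, let $B_k$ denote either of $\tau^\pm$, viewed as a map from the fiber $P$ to the fiber $P-k$. Property (P3) with $J=e^{-ikx}$ gives

$$\|R_\lambda^{1/2}B_k\phi\|\le X\lambda^{-1/2}\|D_\lambda^{1/2}\phi\|\qquad(\lambda\ge\sigma). \tag{8}$$

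Put $r(k,k')=\min(1,|P_0-k-k'|)$ and define

$$\beta=\max\Big(1,\ \sup\lambda^{3/8}\|R_\lambda B_ku\|\Big),\qquad \theta=\sup\lambda^{3/8}\,r(k,k')^{1/4}\,\|R_\lambda^{1/2}B_{k'}R_\lambda B_ku\| .$$

The suprema run over $\lambda\ge\sigma$, over $k,k'$, and over the signs in $\tau^\pm$. They are finite because $\sigma>0$. We will bound them uniformly. Fix a number $\ell\ge2$, to be chosen below.

*Step 1: resolvent chains.* First,

$$\|R_\lambda^{1/2}B_ku\|^2=\int_\lambda^\infty\|R_sB_ku\|^2ds\le4\beta^2+1\le9\beta^2 . \tag{9}$$

Next, $\|D_\lambda^{1/2}(R_\mu-R_\lambda)\phi\|\le|\lambda-\mu|\,\lambda^{-1/2}\|R_\mu\phi\|$. Together with (8), this gives, for $\lambda\ge\sigma$ and $\sigma/2\le\mu\le\ell\lambda$,

$$\|R_\lambda^{1/2}B_{k'}R_\mu B_ku\|\le\theta\lambda^{-3/8}r(k,k')^{-1/4}+C_\ell X\beta\mu^{-3/8}. \tag{10}$$

For $\mu<\sigma$ we used $\|R_\mu\phi\|\le2\|R_\sigma\phi\|$.

*Step 2: counting soft excitations.* For $|q|<\kappa$ we have $a_qH_\sigma(P)=(H_\sigma(P-q)+\omega_q)a_q+g\tau_q$. This gives the pull-through formulas

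$$a_qu=-gR_{\omega_q-\nu}\tau_qu,\qquad a_qR_s=R_{s+\omega_q}(a_q-g\tau_qR_s). \tag{11}$$

They hold for almost every $q$ on the vectors below, which lie in the domain of $N$ because $\sigma>0$.

Let $\lambda\ge\sigma$, $\Lambda=\ell\lambda\le\sigma_0$ and $s\in\{\lambda,\Lambda\}$. Set $\phi_1=B_ku$ and $\phi_2=B_{k'}R_\lambda\phi_1$. For $q\in S_\Lambda$,

$$a_qR_s\phi_1=gR_{s+\omega_q}\big(B_kR_{\omega_q-\nu}B_q-B_qR_sB_k\big)u,$$

$$a_qR_s\phi_2=-R_{s+\omega_q}\big(B_{k'}\,a_qR_\lambda\phi_1+gB_qR_s\phi_2\big).$$

Substitute the first line into the second. In each resulting term, every resolvent except the rightmost one has a parameter $s'\ge\lambda$. For these we use

$$\|R_{s'}\phi\|\le\lambda^{-1/2}\|R_\lambda^{1/2}\phi\|,\qquad \|R_\lambda^{1/2}BR_{s'}\phi\|\le X\lambda^{-1/2}\|R_\lambda^{1/2}\phi\| .$$

What remains is a chain of the form (10), with $\mu\in\{\lambda,\Lambda,\omega_q-\nu\}$. Note that $\xi_q/2\le\omega_q-\nu\le\Lambda$. We square and integrate over $q$ using

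$$\int_{S_\Lambda}r(k,q)^{-1/2}dq\le C\Lambda,\qquad \int_{S_\Lambda}\xi_q^{-3/4}dq\le C\Lambda^{1/4}. \tag{12}$$

The first bound holds because $|q-q_0|^{-1/2}$ is integrable over a sphere of dimension $d-1\ge1$, uniformly in $q_0$. The result is

$$\begin{aligned}\|N_\Lambda^{1/2}R_s\phi_1\|&\le C_\ell\, g(\theta+X\beta)\lambda^{-3/8},\\ \|N_\Lambda^{1/2}R_s\phi_2\|&\le C_\ell\, gX(\theta+X\beta)\lambda^{-7/8}r(k,k')^{-1/4}.\end{aligned} \tag{13}$$

*Step 3: large momentum requires a soft excitation.* Let $\phi$ lie in a fiber with $P^2\ge\Lambda$. By (2) and (P2), $K_\sigma+\Lambda N_\Lambda\ge K_\Lambda\ge c\Lambda$ in this fiber. Hence $D_\Lambda\le C(K_\sigma+\Lambda N_\Lambda)$.

The vector $z=(R_\lambda-R_\Lambda)\phi$ satisfies $D_\lambda z=(\Lambda-\lambda)R_\Lambda\phi$. Therefore $\langle z,K_\sigma z\rangle\le\Lambda^{1/2}\|D_\Lambda^{1/2}z\|\,\|R_\Lambda\phi\|$. Combining the two bounds,

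$$\|D_\Lambda^{1/2}z\|\le C\Lambda^{1/2}\big(\|R_\Lambda\phi\|+\|N_\Lambda^{1/2}z\|\big).$$

Since $R_\lambda\phi=R_\Lambda\phi+z$ and $D_\lambda\le D_\Lambda$, we obtain

$$\begin{aligned}\|R_\lambda\phi\|&\le C\|R_\Lambda\phi\|+C\|N_\Lambda^{1/2}z\|,\\ \|R_\lambda^{1/2}\phi\|&\le C\|R_\Lambda^{1/2}\phi\|+C\Lambda^{1/2}\|N_\Lambda^{1/2}z\|,\end{aligned} \tag{14}$$

with $C$ independent of $\ell$ and $X$.

*Step 4: closing the bounds.* The vector $\phi_1$ lies in a fiber with $P^2\ge1/16>\sigma_0$. If $\ell\lambda\le\sigma_0$, use the first lines of (13) and (14). Otherwise use $\|R_\lambda\|\le1/\lambda$. This gives

$$\beta\le C_\ell+C\ell^{-3/8}\beta+C_\ell\, g(\theta+X\beta).$$

For $\phi_2$, suppose first that $\ell\lambda\le\min(r^2,\sigma_0)$. Use the second lines of (13) and (14), and bound $\|R_\Lambda^{1/2}\phi_2\|$ by (10) with $(\lambda,\mu)$ replaced by $(\Lambda,\lambda)$.

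In the remaining case $r^2\le C_\ell\lambda$. Then (8) and (9) bound the expression defining $\theta$ by $3X\beta(r^2/\lambda)^{1/8}\le C_\ell X\beta$. Altogether,

$$\theta\le C_\ell X\beta+C\ell^{-3/8}\theta+C_\ell\, gX(\theta+X\beta).$$

Choose $\ell$ so that $C\ell^{-3/8}\le1/4$. For small $g$, the second inequality gives $\theta\le C_\ell X\beta$. The first then gives $\beta\le C_\ell$, with a constant independent of $X$.

Now (6) follows from (9). By (11), $\|a_qu\|\le Cg\beta\xi_q^{-3/8}$ on $S_{\sigma_0}$, and $\|a_qu\|\le2g/\xi_q$ elsewhere. Integrating the squares proves (7), since $d\le3$. ∎

### D. Induction over energy scales

**Proposition 4.** *There are $w,X,g_0>0$, depending only on $d$ and $M/m$, such that (P1)–(P3) hold at every scale in $(0,\sigma_0]$ whenever $0<g\le g_0$.*

*Proof.* We choose the constants in the order $w$, $X_1$, $L\ge4$, $X\ge(L/\sigma_0)^{1/2}$, $g_0$. In particular, we can require $\varepsilon L\le w$.

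Assume (P1)–(P3) at all scales in $[2\sigma,\sigma_0]$, which is no assumption if $\sigma>\sigma_0/2$. We prove them at scale $\sigma$. Put $\Lambda=L\sigma$.

*Step 1: (P3).* If $\Lambda>\sigma_0$, then $\sigma\ge X^{-2}$ and there is nothing to prove. Otherwise, for each $n\in\{0,1\}$ that is low at scale $\Lambda$, let $u_n$ be the ground state of $H_\Lambda$ in the sector $(n,0)$. Define

$$\Pi=1_{\{P^2\le\Lambda\}}\otimes\sum_n|u_n\rangle\langle u_n|,\qquad \Pi^\perp=1-\Pi .$$

Constants in this step may depend on $w$. We claim that

$$\Pi^\perp(K_\Lambda+\Lambda)\Pi^\perp\le CK_\Lambda . \tag{15}$$

For $P^2>\Lambda$ this follows from (P2). For $P^2\le\Lambda$, the projection $\Pi$ commutes with $K_\Lambda(0)$, and $K_\Lambda(0)\ge w\Lambda$ on the range of $\Pi^\perp$. Using (3) twice, and $K_\Lambda(P)\ge cP^2$, we get

$$\Pi^\perp(K_\Lambda(P)+\Lambda)\Pi^\perp\le C\,\Pi^\perp K_\Lambda(0)\Pi^\perp\le CK_\Lambda(0)\le CK_\Lambda(P).$$

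Now split $\tau^\pm J$ into blocks with respect to $\Pi$.

- The block $\Pi\tau^\pm J\Pi$ vanishes, because $2\sqrt\Lambda<1/2$.
- A vector in the range of $J\Pi$ has the form $\sum_nf_n(P)\otimes u_n$, with $f_n$ supported in $|P|\ge1/2-\sqrt\Lambda$. By (3), shifting $P$ by at most $\sqrt\Lambda$ changes $K_\Lambda(P)+\Lambda$ by at most a constant factor. Thus (6) gives $\|(K_\Lambda+\Lambda)^{-1/2}\tau^\pm J\Pi\|\le CX_1$. The same holds for the source $J^\dagger$, so both off-diagonal blocks are controlled.
- The block $\Pi^\perp\tau^\pm J\Pi^\perp$ is controlled by (P3) at scale $\Lambda$.

With (15), these bounds give

$$\|(K_\Lambda+\sigma)^{-1/2}\tau^\pm J(K_\Lambda+\sigma)^{-1/2}\|\le C(X_1+XL^{-1/2})\,\sigma^{-1/2}.$$

Restrict the corresponding form bound to $N_\Lambda=0$, and add the soft modes to the auxiliary space. The bound then holds with $K^\sharp_\Lambda$ in place of $K_\Lambda$.

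By (5), $K_{\sigma'}+\sigma\ge\frac12(K_\Lambda^\sharp+\sigma)$ for all $\sigma'\le\sigma$. So (P3) holds with constant $2C(X_1+XL^{-1/2})$. This is at most $X$ if $2CL^{-1/2}\le1/2$ and $X\ge4CX_1$. The choice is possible because $X_1$ does not depend on $X$.

*Step 2: (P1) and a rough momentum bound.* We prove (P1) together with

$$e_\sigma(n,P)-E_\sigma<w\sigma\quad\Longrightarrow\quad P^2\le8w\sigma/\eta_1\ \text{ and } n\text{ is low at scale }\sigma. \tag{16}$$

Suppose first that $\Lambda>\sigma_0$. At $g=0$, states with $N\ge1$ cost at least $\sigma\ge\sigma_0/L$, and bare states cost at least $\eta_1P^2$. Lemma 1 then gives (P1) and the bound on $P$ for small $g$.

If $\Lambda\le\sigma_0$, use (5). On $N_\Lambda\ge1$ its right side is at least $\sigma-w\sigma$. On $N_\Lambda=0$ it has at most one eigenvalue per sector below $\Lambda/4-w\sigma$, by (P1) at scale $\Lambda$. The min-max principle gives (P1) at scale $\sigma$. In the same way, (P2) at scale $\Lambda$ gives

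$$K_\sigma(P)\ge\min(\sigma,\ \eta_1P^2/4,\ 2w\sigma)-w\sigma,$$

which implies the bound on $P$.

In both cases (3) gives $e_\sigma(n,0)-E_\sigma\le Cw\sigma$. This is at most $\sigma/4$ for small $w$.

*Step 3: (P2).* Let $n$ be low at a scale $\lambda\ge\sigma$, and let $\hat e$ be a unit vector. Positivity of $K_\lambda(\pm\sqrt\lambda\,\hat e)$ gives

$$\pm2\eta\,\hat e\cdot P_f\le\lambda^{-1/2}(K_\lambda(0)+\eta_0\lambda).$$

For complex $|t|\le\sqrt\lambda$, the perturbation $H_\lambda(t\hat e)-H_\lambda(0)$ thus has form bound $C|t|/\sqrt\lambda$ relative to $K_\lambda(0)+\lambda$. By (P1), the lowest eigenvalue in the sector is isolated by at least $\lambda/4$.

By analytic perturbation theory, this eigenvalue is analytic for $|t|\le c\sqrt\lambda$ and moves by at most $\lambda/8$ there. It is even in $t$ and independent of $\hat e$. Cauchy's estimate gives

$$e_\lambda(n,P)=e_\lambda(n,0)+\gamma_\lambda P^2+O(P^4/\lambda)\qquad(P^2\le c\lambda), \tag{17}$$

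with constants independent of $w$ and $X$.

Lemma 3 is now available at every scale $\lambda\ge\sigma$. It gives $\langle N\rangle<1$, so $n\in\{0,1\}$. If $2\lambda\le\sigma_0$, then (2) and (7) also give

$$0\le e_{2\lambda}(n,P)-e_\lambda(n,P)\le C_wg^2\lambda^{5/4}\qquad(P^2\le c\lambda).$$

In particular, $n$ is low at scale $2\lambda$. Comparing (17) at the two scales with $P^2=g\lambda^{9/8}$, we find

$$|\gamma_{2\lambda}-\gamma_\lambda|\le C_w\,g\lambda^{1/8}.$$

Sum this along $\sigma,2\sigma,4\sigma,\dots$ up to a scale in $(\sigma_0/2,\sigma_0]$. At that scale Lemma 1 gives $e_\lambda(n,P)=\delta n+\eta_nP^2+O(g)$. Taking $P^2=g^{1/2}$ in (17) then gives $\gamma_\lambda=\eta_n+O(g^{1/2})$.

Hence $\gamma_\sigma\ge3\eta_1/4$ for small $g$, whenever $n$ is low at scale $\sigma$. For small $w$, the remainder in (17) is at most $\eta_1P^2/4$ in the range allowed by (16). This proves (P2). ∎

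The rest of the paper uses Lemma 1, (P1), (P2), inequalities (2), (3), (5), (16), and the bound $\langle N\rangle\le Cg^2$ for the ground states of low sectors. All of these persist at $\kappa=\infty$:

- The soft terms do not depend on $\kappa$, and Lemma 1 applies equally to the core Hamiltonian.
- Min-max values and operator inequalities pass to norm-resolvent limits. Then (16) follows from (P2) and (3).
- Isolated eigenvectors converge, and $\langle N\rangle$ is lower semicontinuous.

From now on $2\le\kappa\le\infty$.

## III. Polaron-molecule transition for a single impurity

We now set $\sigma=0$. The residue $Z$ is the weight at the ground state energy $E$ in the spectral measure of the bare atom at rest, $\Omega_0$.

**Theorem 1.** *Let $d\in\{2,3\}$ and $0<M/m<\infty$. There are $g_0,C>0$ with the following property. For $0<g\le g_0$ and $2\le\kappa\le\infty$ there is $\delta_c\in(-1,1)$ such that, for $|\delta|\le1$:*

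*(i) $E$ is an eigenvalue in the sector $(n,P)=(0,0)$ exactly when $\delta\ge\delta_c$, and in the sector $(1,0)$ exactly when $\delta\le\delta_c$. It is an eigenvalue in no other sector. Each of these ground states is unique in its sector and has $\langle N\rangle\le Cg^2$.*

*(ii) $Z\ge1-Cg^2$ for $\delta\ge\delta_c$, and $Z=0$ for $\delta<\delta_c$.*

*(iii) The transition is first order:*

$$E'(\delta_c-)-E'(\delta_c+)\ge1-Cg^2 .$$

*(iv) $\delta_c=Ag^2+O(g^{5/2})$, where*

$$A=\int_{1<|k|<\kappa}\Big(\frac1{\rho k^2-1}-\frac1{\rho k^2}\Big)dk-\int_{|k|<1}\frac{dk}{1-k^2/\rho}. \tag{18}$$

### A. Existence and uniqueness of the ground states

By (16), at every scale some $n\in\{0,1\}$ is low. Suppose that a given $n$ is low along a sequence $\sigma\to0$, and let $u_\sigma$ be the corresponding normalized eigenvectors at $P=0$. They satisfy

$$\langle u_\sigma,Nu_\sigma\rangle\le Cg^2,\qquad |\langle\Omega_n,u_\sigma\rangle|^2\ge1-Cg^2,\qquad \langle u_\sigma,Ku_\sigma\rangle\le\sigma .$$

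A weakly convergent subsequence therefore has a nonzero limit $u$. By lower semicontinuity, $Ku=0$, and $\langle N\rangle\le Cg^2$ after normalization. Thus a ground state exists for every $\delta\in[-1,1]$.

Conversely, let $u$ be any normalized solution of $Ku=0$ in a sector $(n,P)$. Let $u^\Lambda$ be its component with $N_\Lambda=0$. Since $S_\Lambda$ shrinks to a null set, $u^\Lambda\to u$ as $\Lambda\to0$. The operator $K^\sharp_\Lambda$ commutes with $N_\Lambda$, so (5) with $\sigma=0$ gives

$$\langle u^\Lambda,K_\Lambda u^\Lambda\rangle\le\langle u,K^\sharp_\Lambda u\rangle\le2\varepsilon\Lambda\le w\Lambda/2 .$$

Hence (16) applies at all small scales. It follows that $P=0$, that $n$ is low at all small scales, and that $n\in\{0,1\}$.

If the eigenspace in this sector had dimension two or more, the same estimate would contradict (P1). So $u$ is, up to a phase, the state constructed above.

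### B. The first-order transition

Let $I_n$ be the set of $\delta\in[-1,1]$ for which the sector $(n,0)$ contains a ground state. We have shown that $I_0\cup I_1=[-1,1]$. Both sets are closed, by the same weak-limit argument applied to a convergent sequence of detunings.

For $\delta\in I_n$, the closed-channel fraction $s_n=\langle n_b\rangle$ of the ground state satisfies $|s_n-n|\le\langle N\rangle\le Cg^2$. Using this state as a trial state at another detuning gives

$$E(\delta')\le E(\delta)+(\delta'-\delta)s_n . \tag{19}$$

Take $\delta_0\in I_0$ and $\delta_1\in I_1$. Adding the two corresponding inequalities gives $(\delta_1-\delta_0)(s_0-s_1)\ge0$, so $\delta_1\le\delta_0$.

Lemma 1 gives $E(\delta)=\min(0,\delta)+O(g)$. Setting $\delta'=0$ in (19), we find $\delta\le Cg$ on $I_1$ and $\delta\ge-Cg$ on $I_0$. Both sets are therefore nonempty, and

$$I_1=[-1,\delta_c],\qquad I_0=[\delta_c,1],\qquad |\delta_c|\le Cg .$$

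This proves (i), and (ii) follows from it.

The function $E(\delta)$ is concave, being an infimum of affine functions. At $\delta_c$, inequality (19) holds with both $s_0$ and $s_1$. Thus $E'(\delta_c-)\ge s_1$ and $E'(\delta_c+)\le s_0$, which proves (iii).

### C. The transition point in 3D and 2D

Fix $\delta=\delta_c$ and take $\sigma=g^{1/2}$. Using the two exact ground states as trial states in (2) gives

$$0\le e_\sigma(n,0)-E\le Cg^2\sigma\qquad(n=0,1).$$

At zero coupling, with these values of $\delta$ and $\sigma$, the state $\Omega_n$ has a gap of at least $\sigma/2$ in its sector. By Lemma 1, its eigenvalue is analytic in the coupling on a disc of radius $c\sigma$, and it moves by at most $\sigma$ there. It is even in the coupling, by conjugation with $(-1)^{n_b}$. Therefore

$$e_\sigma(0,0)=-g^2\int_{|k|<1}\frac{dk}{\eta_1k^2+\omega_k+\delta}+O(g^4/\sigma^3),$$

$$e_\sigma(1,0)=\delta-g^2\int_{1<|k|<\kappa}\Big(\frac1{\eta_0k^2+\omega_k-\delta}-\frac1{\rho k^2}\Big)dk+O(g^4/\sigma^3).$$

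Recoil keeps the denominators away from zero. Setting $\sigma=\delta=0$ in them changes the integrals by $O(\sigma^2+|\delta|)=O(g)$. The two energies agree up to $O(g^{5/2})$, which gives (18) and completes the proof of Theorem 1. ∎

At $\kappa=\infty$ the integrals are elementary:

$$A_{\rm 2D}=-\pi(\rho-\rho^{-1})\ln(1+M/m),\qquad A_{\rm 3D}=4\pi\big[\rho+(\rho^{-3/2}-\rho^{3/2})\operatorname{artanh}\rho^{-1/2}\big].$$

In 3D, the Feshbach length $R_*$ and the scattering length $a_s$ of Ref. [10] are related to our parameters by

$$R_*=\frac{\rho^2}{2\pi^2g^2},\qquad \delta=-1-\frac{\rho}{R_*a_s}+\frac{2\rho}{\pi R_*}.$$

The theorem thus applies for all sufficiently large $k_FR_*$, and it gives

$$\Big(\frac1{k_Fa_s}\Big)_c=-\frac{k_FR_*}{\rho}+\frac2\pi\Big[1-\rho^2+(\rho^{5/2}-\rho^{-1/2})\operatorname{artanh}\rho^{-1/2}\Big]+O\big((k_FR_*)^{-1/4}\big).$$

The expansion of the crossing point in this limit is due to Trefzger and Castin, who worked within their variational treatment [10]. Theorem 1 shows that the crossing is a singularity of the exact energy, and it bounds the remainder.

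## IV. Ground state momentum across the transition

The ansatz of Refs. [6,7] keeps the fermion number equal to that of the Fermi sea. Its dispersion therefore approximates $e(0,Q)$, the bottom of the spectrum at $n=0$ and total momentum $Q$. We now determine the exact behavior of this function.

**Theorem 2.** *Under the assumptions of Theorem 1, fix $\delta\in[-1,1]$. Statements (i) and (ii) hold for all sufficiently small $\sigma>0$.*

*(i) If $\delta>\delta_c$, then $e_\sigma(0,0)=E_\sigma$, while*

$$e_\sigma(0,Q)\ge E_\sigma+(2-Cg)\sigma\qquad\text{for }|Q|\ge C\sqrt\sigma .$$

*(ii) If $\delta<\delta_c$, then $e_\sigma(0,Q)=E_\sigma+(1+O(g))\sigma$ for $|Q|=k_F$, while*

$$e_\sigma(0,Q)\ge E_\sigma+(3-Cg)\sigma\qquad\text{for }\big||Q|-k_F\big|\ge C\sqrt\sigma .$$

*(iii) At $\sigma=0$, $e(0,Q)=E$ for every $Q$.*

*Proof.* By (P2) and continuity in $P$, we have $E_\sigma=e_\sigma(n_*,0)$ for some $n_*\in\{0,1\}$. If $\delta\ne\delta_c$, Sec. III A shows that only one value of $n$ is low at small scales. It is $n_*=0$ for $\delta>\delta_c$ and $n_*=1$ for $\delta<\delta_c$.

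*Lower bounds.* Take $\Lambda=6\sigma/w$ in (5), so that

$$K_\sigma\ge\tfrac12K^\sharp_\Lambda+\sigma N_\Lambda-Cg\sigma .$$

The right side is diagonal in the number $j$ of soft excitations and in their momenta. By (16), $\frac12K^\sharp_\Lambda\ge3\sigma$ unless the core has $n=n_*$ and momentum $O(\sqrt\sigma)$.

In that case the soft excitations must compensate the added fermion number of the core, so $j\equiv n_*\pmod2$. Moreover, $j=0$ requires $|Q|=O(\sqrt\sigma)$, and $j=1$ requires $|Q|=1+O(\sqrt\sigma)$. This gives all the lower bounds.

*Upper bounds.* Apply (5) with $\Lambda=\sigma$ to the ground state of $H_\sigma$. Its component with $N_\sigma=0$ has squared norm at least $1/2$. So the bottom of the spectrum of $K^\sharp_\sigma$ in the core sector $(n_*,0)$ is at most $4\varepsilon\sigma$.

Suppose $Q$ is a sum of $j$ unit vectors, with $j\equiv n_*\pmod2$. Add $j$ soft excitations with momenta arbitrarily close to these vectors, choosing particles and holes so that the total $n$ is zero. The soft coupling has zero expectation at fixed $N_\sigma$. By continuity in the core momentum,

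$$e_\sigma(0,Q)\le E_\sigma+(j+4\varepsilon)\sigma .$$

Taking $j=1$ completes (ii). For $d\ge2$, every $Q$ is a sum of $j$ unit vectors for all large $j$. Since $E\le e(0,Q)\le e_\sigma(0,Q)$, letting $\sigma\to0$ proves (iii). ∎

Parts (i) and (ii) are an exact version of the momentum competition proposed in Refs. [6,7]. The dressed molecule itself is unique and at rest. The $SO(d)$ degeneracy belongs to the direction of the hole it leaves at the Fermi surface.

Part (iii) confirms the expectation that a moving quasi-particle can shed its momentum into soft pairs [9,10]. It also shows that the kink of Theorem 1 is present at fixed fermion number and at every fixed $Q$. A double-well dispersion obtained from a truncated ansatz therefore does not describe the bottom of the exact spectrum of this model.

The roles of dimension and recoil are visible in Lemma 3. In 1D the Fermi surface consists of two points, and the first bound in (12) fails. For an infinitely heavy impurity, the gap used in Step 3 is lost. Both failures are consistent with the orthogonality catastrophe in those cases [12,15].

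## V. Summary

We have analyzed the Fermi polaron at a narrow resonance in 2D and 3D, keeping all p-h excitations and including the zero-range limit. The conclusions are as follows.

(I) The polaron-molecule transition exists and is first order. The energy has a kink, the closed-channel fraction jumps by at least $1-Cg^2$, and the residue falls from at least $1-Cg^2$ to zero. The two ground states coexist only at $\delta_c$, which is located up to $O(g^{5/2})$.

(II) The two phases are distinguished by an integer, the number of fermions that the normalizable ground state adds to the Fermi sea. At fixed fermion number, and with a small gap at the Fermi surface, its jump appears as a shift of the ground state momentum from $0$ to $k_F$.

The threshold $g_0$ depends on the mass ratio, and we have not estimated its size. A proof for the broad resonance studied in Ref. [7], where there is no small coupling at the transition, remains open.

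## References

[1] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[2] N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008); J. Vlietinck, J. Ryckebusch and K. Van Houcke, Phys. Rev. B **89**, 085119 (2014).

[3] C. Mora and F. Chevy, Phys. Rev. A **80**, 033607 (2009); M. Punk, P. T. Dumitrescu and W. Zwerger, Phys. Rev. A **80**, 053605 (2009); M. M. Parish, Phys. Rev. A **83**, 051603(R) (2011).

[4] D. M. Edwards, J. Phys.: Condens. Matter **25**, 425602 (2013).

[5] G. Ness *et al.*, Phys. Rev. X **10**, 041019 (2020).

[6] X. Cui, Phys. Rev. A **102**, 061301(R) (2020).

[7] C. Peng, R. Liu, W. Zhang and X. Cui, Phys. Rev. A **103**, 063312 (2021).

[8] X. Chen, E. Dizer, E. Ramos Rodríguez and R. Schmidt, Phys. Rev. Lett. **135**, 193401 (2025).

[9] Z. Yang, W. Li, Z. Shuai and F. Chen, arXiv:2612.46106.

[10] C. Trefzger and Y. Castin, Phys. Rev. A **85**, 053612 (2012), arXiv:1112.4364.

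[11] P. Massignan, EPL **98**, 10012 (2012); R. Qi and H. Zhai, arXiv:1112.1282.

[12] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[13] A. Rosch and T. Kopp, Phys. Rev. Lett. **75**, 1988 (1995).

[14] M. Griesemer and U. Linden, arXiv:1805.07229; T. Moser and R. Seiringer, Ann. Henri Poincaré **20**, 1325 (2019); D. Mitrouskas, arXiv:2012.09621.

[15] G. Orso, arXiv:2604.12475.

[16] J. Fröhlich, Fortschr. Phys. **22**, 159 (1974); A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[17] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[18] J. Lampart and J. Schmidt, Commun. Math. Phys. **367**, 629 (2019).
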